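\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\bfC{{\mathbf C}}
\newcommand\bfP{{\mathbf P}}
\newcommand\bfR{{\mathbf R}}
\newcommand\bfZ{{\mathbf Z}}
\newcommand\calE{{\mathcal E}}
\newcommand\calH{{\mathcal H}}
\newcommand\calK{{\mathcal K}}
\newcommand\frakg{{\mathfrak g}}
\newcommand\rmH{{\mathrm H}}
\newcommand\reg{{\mathrm{reg}}}
\newcommand\Hom{{\mathrm{Hom}}}

\begin{document}
\title[Splitting of real mixed Hodge structures on fundamental groups]
{On the splitting of the real mixed Hodge structure on truncated fundamental groups of affine curves}
\author{Claude}
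\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_b$ be the augmentation ideal of the fundamental group of a smooth affine curve. Sakugawa proved that the real mixed Hodge structure on $I_b/I_b^3$ is non-split for the curves $Y_0(p)$ of positive genus, at the standard tangential base point. We determine when it splits, for every curve and every base point. For elliptic curves with three punctures the answer is a system of explicit equations, and in all other cases it is a short list. In genus at least two, splitting requires either a single puncture or two punctures exchanged by a hyperelliptic involution. For $Y_0(N)$, exactly eighteen levels admit a base point at which the structure splits. The main tool is an entropy inequality on the theta divisor.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a connected compact Riemann surface of genus $g$, let $D\subset X$ be a set of $n\geq1$ points, and put $Y=X\setminus D$. A \emph{base point} $b$ is a point of $Y$ or a non-zero tangent vector at a point of $D$. Write $I_b$ for the augmentation ideal of $\bfR[\pi_1(Y,b)]$. Hain's theory (\cite{Hain}; see \cite{Del,HainLim} for tangent vectors) makes
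\begin{equation}\label{ext}
0\to \rmH_1(Y,\bfR)^{\otimes2}\to I_b/I_b^3\to \rmH_1(Y,\bfR)\to0
\end{equation}
an exact sequence in the category $\mathcal{MH}_\bfR$ of real mixed Hodge structures. If $(Y,b)$ is defined over $\bfR$, it is also exact in the category $\mathcal{MH}_\bfR^+$ of such structures with infinite Frobenius, and it splits in one category if and only if it splits in the other (Lemma~\ref{lem:reg}). The purpose of this paper is to decide when it splits.

Sakugawa \cite{Sak} computed part of the class of (\ref{ext}). For $Y=Y_0(p)$ with $p$ prime, he expressed this part by Rankin--Selberg L-values. By evaluating a zeta integral at the bad prime, he deduced that (\ref{ext}) does not split at $b=\partial/\partial q$ (\cite[Theorem 1.1]{Sak}, where the genus must be understood to be positive). We treat all levels, all base points, and arbitrary curves.

For $P,Q\in D$, let $G_{P-Q}$ be the real harmonic function on $X\setminus\{P,Q\}$ which has the singularity $\log|t|^2$ at $P$, has the singularity $-\log|t|^2$ at $Q$, and vanishes at $b$. If $g\geq1$, let $\mu=\frac{\sqrt{-1}}{2g}\sum_i\omega_i\wedge\overline{\omega_i}$ be the Arakelov form, where the $\omega_i$ are an orthonormal basis of the holomorphic one-forms. If $g=0$ and $n\geq3$, let $\mu$ be a volume form of mass one invariant under the finite group $\mathrm{Aut}(Y)$. We call $b$ \emph{balanced} if $\int_XG_{P-Q}\,\mu=0$ for all $P,Q\in D$.

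For $X=\bfC/\Lambda$ of area $A$, put $\chi_\lambda(z)=\exp(\pi(z\bar\lambda-\bar z\lambda)/A)$. The Green function and the elliptic dilogarithm of $X$ are the functions with Fourier series
\[
\frakg(z)=-\frac A\pi\sum_{0\neq\lambda\in\Lambda}\frac{\chi_\lambda(z)}{|\lambda|^2},\qquad
\calK(z)=\sum_{0\neq\lambda\in\Lambda}\frac{\bar\lambda\,\chi_\lambda(z)}{|\lambda|^4}.
\]

\begin{theorem}\label{thm:main}
If $n=1$ or $(g,n)=(0,2)$, then {\rm(\ref{ext})} splits for every $b$. In all other cases, {\rm(\ref{ext})} splits if and only if $b$ is balanced and one of the following holds.
\begin{itemize}
\item[(a)] $g\geq1$, $n=2$, and $D$ is a fibre of a map $X\to\bfP^1$ of degree two.
\item[(b)] $Y$ is isomorphic to $\bfP^1\setminus\{0,1,\infty\}$ or to $\bfP^1\setminus\{0,1,e^{\pi\sqrt{-1}/3},\infty\}$.
\item[(c)] $Y$ is isomorphic to $E\setminus E[2]$, where $E$ is the elliptic curve with $j(E)=0$.
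\item[(d)] $X=\bfC/\Lambda$, $n=3$, and the points $P,Q,R$ of $D$ satisfy
\[
\frakg(P-Q)=\frakg(Q-R)=\frakg(R-P),\qquad \calK(P-Q)+\calK(Q-R)+\calK(R-P)=0.
\]
\end{itemize}
In particular, {\rm(\ref{ext})} splits for no base point if $n\geq5$, if $g\geq2$ and $n\geq3$, or if $X$ is non-hyperelliptic of genus $g\geq3$ and $n\geq2$.
\end{theorem}

Balanced base points exist in each of the cases (a)--(d), so these bounds on $n$ are sharp (Remark~\ref{rem:bal}). The equations in (d) have solutions on the curve with $j=0$ (Example~\ref{ex:hex}). We have not been able to decide whether they have any others. This question does not affect the next theorem, in which $\Delta$ is the discriminant function.

\begin{theorem}\label{thm:mod}
Let $Y=Y_0(N)$ with $N\geq1$.
\begin{itemize}
\item[(1)] If $N\in\{1,2,3,5,7,13\}$, then {\rm(\ref{ext})} splits for every $b$.
\item[(2)] If $N\in\{4,9,11,17,19,23,29,31,41,47,59,71\}$, then {\rm(\ref{ext})} splits if and only if $b$ is balanced. For the primes in this list, this means that $\log|N^6\Delta(N\tau)/\Delta(\tau)|$ vanishes at $b$. For every $N$ in the list, $\lambda\,\partial/\partial q$ is balanced if and only if $|\lambda|=N^{-6/(N-1)}$.
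\item[(3)] For every other $N$, the sequence {\rm(\ref{ext})} splits for no base point.
\end{itemize}
In particular, it is non-split at $\partial/\partial q$ if and only if $N\notin\{1,2,3,5,7,13\}$.
\end{theorem}

The primes in (1) and (2) are Ogg's fifteen primes \cite{Ogg}, those which divide the order of the Monster.

On a general curve there are no Euler products with which to prove non-vanishing. We use an inequality instead. Let $k_P$ be a holomorphic one-form of norm one orthogonal to all those vanishing at $P$. Theorem~\ref{thm:pos} states that, for $g\geq2$,
\[
\sqrt{-1}\int_XG_{P-Q}\,\bigl(k_Q\wedge\overline{k_Q}-k_P\wedge\overline{k_P}\bigr)
\]
is the symmetrized relative entropy of two probability measures on the theta divisor. It is therefore positive unless $P$ and $Q$ have the same image under the canonical map.

The integrals which describe the class of (\ref{ext}) are known. They are the simplest of Goncharov's Hodge correlators, which describe the real mixed Hodge structure on the whole unipotent fundamental group at a tangential base point \cite[Theorem 1.12]{Gon}. On modular curves they go back to Beilinson \cite{Bei}, and two of the three kinds appear in \cite[Sections 4 and 5]{Sak}. We derive them directly, without the torsion and orthogonality hypotheses of \cite[Section 5]{Sak} and including the component left open there. Our contribution is the inequality and the classification. The parts of (\ref{ext}) between adjacent weights, studied by Kaenders \cite{Kae} and by Darmon, Rotger and Sols \cite{DRS}, become trivial over $\bfR$.

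The paper is arranged as follows. Section 2 attaches a regulator to (\ref{ext}), and Section 3 computes it. Section 4 contains the inequality and a variant in genus one. We prove Theorem~\ref{thm:main} in Section 5. In Section 6 we prove Theorem~\ref{thm:mod}, treat other modular curves, and express the regulator by Rankin--Selberg series.

\subsection*{Notation}
For one-forms $\alpha,\beta$ we put $(\alpha,\beta)=\frac{\sqrt{-1}}2\int_X\alpha\wedge\overline\beta$ whenever the integral converges absolutely. This is an inner product on $\calH:=\rmH^0(X,\Omega^1_X)$. Suppose that $b$ is a tangent vector at $c$ and that $t$ is a local parameter at $c$ with $dt(b)=1$. The value at $b$ of a function $a\log|t|^2+h$, with $h$ continuous at $c$, is defined to be $h(c)$.

\section{Mixed Hodge structures on fundamental groups of affine curves}

\subsection{Green functions}
Let $V$ be the space of real divisors $\delta=\sum_{c\in D}\delta(c)c$ of degree zero. For $\delta\in V$, there is a unique real harmonic function $G_\delta$ on $Y$ such that $G_\delta(b)=0$ and $G_\delta-\delta(c)\log|t|^2$ is harmonic near each $c\in D$, where $t$ is a local parameter at $c$. The form $\eta_\delta=\partial G_\delta$ is meromorphic on $X$, with at most simple poles and with residue $\delta(c)$ at $c$. We have
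\begin{equation}\label{dG}
\eta_\delta+\overline{\eta_\delta}=dG_\delta .
\end{equation}
Let $\calE$ be the complex span of the $\eta_\delta$, and put $H=\rmH^1(Y,\bfR)$. Then
\[
H_\bfC=\calH\oplus\overline\calH\oplus\calE,\qquad F^1H_\bfC=\calH\oplus\calE,\qquad W_1H_\bfC=\calH\oplus\overline\calH .
\]
By (\ref{dG}), complex conjugation sends the class of $\eta_\delta$ to its negative. Thus $H$ is a direct sum of pure real Hodge structures, and the three summands have types $(1,0)$, $(0,1)$ and $(1,1)$.

\subsection{Iterated integrals}
We work with the dual of (\ref{ext}),
\begin{equation}\label{dual}
0\to H\to M\to H^{\otimes2}\to0,\qquad M=\Hom(I_b/I_b^3,\bfR).
\end{equation}
Since $H$ has weights at most $2$ and $H^{\otimes2}$ has weights at least $2$, every linear section of (\ref{dual}) preserves the weight filtration.

We need the following facts from \cite{Hain}. Let $A^1(X\log D)$ be the space of smooth one-forms with logarithmic poles along $D$. Its subspace $F^1$ consists of the forms of type $(1,0)$, and $F^2=0$. Let $\alpha,\beta,\theta\in A^1(X\log D)$, with $\alpha,\beta$ closed and $\alpha\wedge\beta+d\theta=0$. For $b\in Y$, the function on loops
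\[
\gamma\mapsto\int_\gamma(\alpha\beta+\theta):=\int_{0\leq t_1\leq t_2\leq1}\gamma^*\alpha(t_1)\,\gamma^*\beta(t_2)+\int_\gamma\theta
\]
defines an element of $M_\bfC$ lying over $\alpha\otimes\beta$. It belongs to $F^{i+j}M_\bfC$ if $\alpha\in F^i$, $\beta\in F^j$ and $\theta\in F^{i+j}$.

The same statements hold for a tangent vector $b$, with regularized integrals (\cite[Section 15]{Del}, \cite{HainLim}; cf.\ \cite[Section 3]{Sak}). To define them, choose a local parameter $t$ with $dt(b)=1$, and let $b_\epsilon$ be the point $t=\epsilon>0$. A loop at $b$ gives a loop at $b_\epsilon$. The integral over the latter is a polynomial in $\log\epsilon$ up to $o(1)$, and one takes the constant term of this polynomial.

\subsection{The regulator}
Choose a section $\sigma\colon H_\bfC^{\otimes2}\to M_\bfC$ preserving $F^\bullet$, and put $\bar\sigma(x)=\overline{\sigma(\bar x)}$. Then $\sigma-\bar\sigma$ lies in $\Hom(H^{\otimes2},H)_\bfC$. Define $\reg$ to be the sum of its Hodge components of the types $(i,j)$ with $i<0$ and $j<0$. The next lemma is a form of Carlson's description of extensions \cite{Car}.

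\begin{lemma}\label{lem:reg}
The map $\reg$ is independent of $\sigma$. It determines the class of {\rm(\ref{ext})} in $\mathcal{MH}_\bfR$, and vanishes if and only if {\rm(\ref{ext})} splits. If $(Y,b)$ is defined over $\bfR$, the same holds in $\mathcal{MH}_\bfR^+$.
\end{lemma}

\begin{proof}
The section $\sigma$ is unique up to $F^0:=F^0\Hom(H^{\otimes2},H)_\bfC$, and $F^0+\overline{F^0}$ is the sum of the components with $i\geq0$ or $j\geq0$. Hence $\reg$ is well defined, and it vanishes for a split extension. Suppose that $\reg=0$, so that $\sigma-\bar\sigma=x+\bar y$ with $x,y\in F^0$. Conjugation changes the sign of $\sigma-\bar\sigma$, so $\sigma-\bar\sigma=z-\bar z$ with $z=(x-y)/2$. Then $\sigma_0=\sigma-z$ is a real section preserving both filtrations.

An infinite Frobenius $\varphi_\infty$ is real and exchanges $F^\bullet$ and $\overline{F^\bullet}$. Therefore $\frac12(\sigma_0+\varphi_\infty\sigma_0\varphi_\infty)$ is a splitting in $\mathcal{MH}_\bfR^+$. Finally, these arguments apply to every extension of $H^{\otimes2}$ by $H$, and $\reg$ is additive for the Baer sum. So it determines the class.
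\end{proof}

\section{The regulator formula}

Let $\kappa$ be a smooth one-form on $Y$ whose coefficients are $O(|t|^{-1}\log|t|^{-1})$ at each puncture. Define $\Pi(\kappa)\in\calH$ by $(\Pi(\kappa),\omega)=(\kappa,\omega)$ for all $\omega\in\calH$. Note that $\Pi$ kills forms of type $(0,1)$.

\begin{lemma}\label{lem:proj}
If $\kappa$ is closed, then $\Pi(\kappa)$ is the $\calH$-component of its class in $H_\bfC$.
\end{lemma}

\begin{proof}
Write $\kappa=\omega_1+\overline{\omega_2}+\eta+dh$ with $\omega_1,\omega_2\in\calH$ and $\eta\in\calE$. Then $h=O(\log^2|t|)$ at each puncture. By Stokes' theorem $\Pi(dh)=0$, because the boundary terms on circles of radius $\epsilon$ are $O(\epsilon\log^2\epsilon)$. In the same way $\Pi(\eta_\delta)=\Pi(dG_\delta)=0$. Hence $\Pi(\kappa)=\omega_1$.
\end{proof}

\begin{theorem}\label{thm:reg}
The map $\reg$ is alternating, vanishes on $(W_1H)^{\otimes2}$, and satisfies $\reg(\bar x)=-\overline{\reg(x)}$. For $\omega\in\calH$ and $\delta,\delta'\in V$, we have
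\begin{align}
\reg(\eta_\delta\otimes\omega)&=\Pi(G_\delta\,\omega),\label{reg1}\\
\reg(\eta_\delta\otimes\eta_{\delta'})&=\Pi(G_\delta\,\eta_{\delta'})-\overline{\Pi(G_\delta\,\eta_{\delta'})}+\eta_{\delta''},\label{reg2}
\end{align}
where $\delta''(c)$ is the value at $c$ of the function $\delta'(c)G_\delta-\delta(c)G_{\delta'}$, which is continuous at $c$. These properties determine $\reg$.
\end{theorem}

\begin{proof}
The shuffle formula $\int(\alpha\beta+\beta\alpha)=\int\alpha\cdot\int\beta$ gives a real section preserving $F^\bullet$ over the symmetric tensors. These form a direct summand of $H^{\otimes2}$, so $\reg$ is alternating. It lowers weights by at least two, so it kills $(W_1H)^{\otimes2}$. Its behaviour under conjugation is clear from the definition. It remains to prove the two formulas. We abbreviate $G_\delta,G_{\delta'},\eta_\delta,\eta_{\delta'}$ to $G,G',\eta,\eta'$, and first suppose that $b\in Y$.

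Since $\rmH^1(X,\Omega_X^1(D))=0$, there is $\theta\in F^1A^1(X\log D)$ with $d\theta=-\eta\wedge\bar\omega$. We may choose $\sigma$ so that
\[
\sigma(\eta\otimes\omega)=\int\eta\omega,\qquad
\sigma(\eta\otimes\bar\omega)=\int(\eta\bar\omega+\theta),\qquad
\sigma(\eta\otimes\eta')=\int\eta\eta' .
\]
The conjugate of the class $\eta\otimes\omega$ is $-\eta\otimes\bar\omega$. Using (\ref{dG}) and $G(b)=0$, we get
\begin{equation}\label{diff1}
(\sigma-\bar\sigma)(\eta\otimes\omega)=\int(\eta\omega+\bar\eta\omega+\bar\theta)=\int(G\omega+\bar\theta).
\end{equation}
The class $\eta\otimes\eta'$ is real. Let $f$ be the primitive of $\eta$ along a loop at $b$ which vanishes at the starting point. Since $G'$ vanishes at both ends of the loop, integration by parts gives
\[
\int\bar\eta\,\overline{\eta'}=\int(G-f)\overline{\eta'}
=\int G\overline{\eta'}+\int f\eta'-\int f\,dG'
=\int\eta\eta'+\int(G\overline{\eta'}+G'\eta).
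\]
Therefore
\begin{equation}\label{diff2}
(\sigma-\bar\sigma)(\eta\otimes\eta')=\int\kappa,\qquad \kappa:=-G\overline{\eta'}-G'\eta .
\end{equation}
The one-forms $G\omega+\bar\theta$ and $\kappa$ are closed.

Now let $b$ be a tangent vector at $c_0$. We apply (\ref{diff1}) and (\ref{diff2}) at $b_\epsilon$, where $G$ and $G'$ must be replaced by $G-G(b_\epsilon)$ and $G'-G'(b_\epsilon)$. The right-hand sides change by $G(b_\epsilon)$ and $G'(b_\epsilon)$ times periods which do not depend on $\epsilon$. The constant term of $G(b_\epsilon)=2\delta(c_0)\log\epsilon+o(1)$ is zero, and likewise for $G'$. So (\ref{diff1}) and (\ref{diff2}) also hold at $b$.

As $\eta\otimes\omega$ has type $(2,1)$, its image under $\reg$ is the $(1,0)$-component of (\ref{diff1}). Lemma~\ref{lem:proj} gives (\ref{reg1}).

As $\eta\otimes\eta'$ has type $(2,2)$, its image is the whole class of $\kappa$. Since $\Pi(d(GG'))=0$, the $\calH$-component of this class is $-\Pi(G'\eta)=\Pi(G\eta')$. The class is purely imaginary, which gives its $\overline\calH$-component. On the circle $|t|=\epsilon$ around $c$, we have
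\[
\kappa=\bigl(\delta'(c)G-\delta(c)G'\bigr)\frac{dt}t+O(\log\epsilon^{-1})\,|dt| .
\]
Hence the class has residue $\delta''(c)$ at $c$, and (\ref{reg2}) follows.
\end{proof}

\begin{corollary}\label{cor:crit}
The sequence {\rm(\ref{ext})} splits if and only if the following three conditions hold.
\begin{itemize}
\item[(A)] $(G_\delta\,\omega,\omega')=0$ for all $\delta\in V$ and $\omega,\omega'\in\calH$.
\item[(B)] $(G_\delta\,\eta_{\delta'},\omega)=0$ for all $\delta,\delta'\in V$ and $\omega\in\calH$.
\item[(C)] $G_{P-Q}(R)=0$ for all distinct $P,Q,R\in D$.
\end{itemize}
The expression in {\rm(B)} is alternating in $\delta,\delta'$. In particular, {\rm(B)} and {\rm(C)} are automatic if $n\leq2$.
\end{corollary}

\begin{proof}
For fixed $c$, the divisors $\delta'(c)\delta-\delta(c)\delta'$ span the subspace of $V$ supported on $D\setminus\{c\}$. So (C) is equivalent to the vanishing of every $\delta''$. The rest follows from Lemma~\ref{lem:reg} and Theorem~\ref{thm:reg}.
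\end{proof}

\section{Positivity of integrals of Green functions}

In this section $P\neq Q$ are any two points of $X$, and $G$ is a real harmonic function on $X\setminus\{P,Q\}$ with the singularities $\log|t|^2$ at $P$ and $-\log|t|^2$ at $Q$. Let $f$ be a meromorphic function on $X$ with no zero or pole at $P$ or $Q$. Green's formula for $G$ and $\log|f|^2$ gives the classical reciprocity law
\begin{equation}\label{recip}
\sum_{x\in X}\mathrm{ord}_x(f)\,G(x)=\log\left|\frac{f(P)}{f(Q)}\right|^2 .
\end{equation}

\subsection{An entropy formula}
Suppose that $g\geq2$, and put $m=g-1$. The canonical system has no base points, so the forms vanishing at $P$ make up a hyperplane $\calH_P\subset\calH$. Let $k_P$ be a unit vector orthogonal to it, and let $\phi_1,\dots,\phi_m$ be an orthonormal basis of $\calH_P$. Writing locally $\phi_i=f_i\,dz$, we define a holomorphic $m$-form and a measure on $X^m$ by
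\begin{align*}
\Omega_P&=\bigwedge_{i=1}^m\Bigl(\sum_{j=1}^m\mathrm{pr}_j^*\phi_i\Bigr)=\det(f_i(z_j))\,dz_1\wedge\dots\wedge dz_m,\\
\nu_P&=\frac1{m!}\,|\det(f_i(z_j))|^2\prod_{j=1}^m\frac{\sqrt{-1}}2\,dz_j\wedge d\bar z_j .
\end{align*}
Define $k_Q,\Omega_Q,\nu_Q$ in the same way. Then $\nu_P/\nu_Q=|\Omega_P/\Omega_Q|^2$.

\begin{theorem}\label{thm:pos}
We have
\begin{equation}\label{entropy}
(Gk_Q,k_Q)-(Gk_P,k_P)=\frac12\int_{X^m}\log\Bigl(\frac{\nu_P}{\nu_Q}\Bigr)\,(\nu_P-\nu_Q)\ \geq\ 0 .
\end{equation}
This number is zero if and only if $X$ is hyperelliptic and its hyperelliptic involution exchanges $P$ and $Q$.
\end{theorem}

\begin{proof}
\emph{Step 1.} Expanding the determinant and using orthonormality, we see that the image of $\nu_P$ under each projection $X^m\to X$ is $\frac1m\sum_i\frac{\sqrt{-1}}2\phi_i\wedge\overline{\phi_i}$. Hence $\nu_P$ has mass one, the function $\Sigma(x_1,\dots,x_m)=\sum_jG(x_j)$ is integrable, and
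\[
\int\Sigma\,\nu_P=\sum_i(G\phi_i,\phi_i)=T-(Gk_P,k_P).
\]
Here $T$ is the trace of the Hermitian form $(G\omega,\omega')$ on $\calH$. The same holds for $Q$, and so
\begin{equation}\label{step1}
\int\Sigma\,(\nu_P-\nu_Q)=(Gk_Q,k_Q)-(Gk_P,k_P).
\end{equation}

\emph{Step 2.} We push the measures forward to the symmetric power $X^{(m)}$ and regard $\Sigma$ as a function of effective divisors $Z$ of degree $m$. Let $U\subset X^{(m)}$ be the dense Zariski open set where $h^0(Z)=1$. By Riemann--Roch, $h^0(K_X-Z)=h^0(Z)$. So for $Z\in U$ there is a unique $Z'\in U$ such that $Z+Z'$ is a canonical divisor.

The Abel--Jacobi map embeds $U$ in $\mathrm{Pic}^m(X)$, as the smooth locus of the theta divisor. The involution $Z\mapsto Z'$ is the restriction of $L\mapsto K_X\otimes L^{-1}$, which acts by $-1$ on translation-invariant one-forms. Each $\sum_j\mathrm{pr}_j^*\phi_i$ is the pull-back of such a form. Consequently $\nu_P$ and $\nu_Q$ are invariant under $Z\mapsto Z'$.

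\emph{Step 3.} We claim that there is a constant $C$ such that, for almost all $Z$,
\begin{equation}\label{step3}
\Sigma(Z)+\Sigma(Z')=\log\frac{\nu_P}{\nu_Q}(Z)+C .
\end{equation}
Fix a basis $\omega_i=h_i\,dz$ $(1\leq i\leq g)$ of $\calH$. For $Z=x_1+\dots+x_m\in U$ with distinct $x_j$, put
\[
\omega_Z=\det\bigl(h_i(x_1),\dots,h_i(x_m),\omega_i\bigr)_{1\leq i\leq g}\in\calH .
\]
The matrix $(h_i(x_j))$ has rank $m$ because $h^0(K_X-Z)=1$, so $\omega_Z\neq0$. It vanishes on $Z$, so its divisor is $Z+Z'$.

A change of basis multiplies $\omega_Z$ by a non-zero constant independent of $Z$. Using the basis $\phi_1,\dots,\phi_m,k_P$, we see that the value of $\omega_Z$ at $P$, in a fixed local parameter, is a non-zero constant times $\det(f_i(x_j))$. The same applies to $Q$. Fix $\omega_0\in\calH$ vanishing at neither $P$ nor $Q$, and put $f=\omega_Z/\omega_0$. Then $f(P)/f(Q)$ is a non-zero constant times $(\Omega_P/\Omega_Q)(Z)$. Away from the zeros of $\Omega_P$ and $\Omega_Q$ we may apply (\ref{recip}) to $f$, and this gives (\ref{step3}).

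\emph{Step 4.} Integrate (\ref{step3}) against $\nu_P-\nu_Q$. The constant contributes nothing, since both measures have mass one. By Step 2, the two terms on the left are integrable and contribute equally. Together with (\ref{step1}), this proves the equality in (\ref{entropy}).

For positive numbers $x\neq y$ we have $(x-y)\log(x/y)>0$. Hence the integral is non-negative, and it vanishes exactly when $\nu_P=\nu_Q$. In that case the meromorphic function $\Omega_P/\Omega_Q$ has absolute value one, so it is constant. The map $\bigwedge^m\calH\to\rmH^0(X^m,\Omega^m)=\calH^{\otimes m}$ is injective, so $\calH_P=\calH_Q$. Conversely, $\calH_P=\calH_Q$ gives $\nu_P=\nu_Q$. By Riemann--Roch, $\calH_P=\calH_Q$ is equivalent to $h^0(P+Q)=2$, which is the stated condition.
\end{proof}

\begin{remark}
The theta divisor and its involution have been used to study Green functions by Bost \cite{Bost}, de Jong \cite{dJ} and Wilms \cite{Wil1}. The matrix-valued function $x\mapsto\int_X\frakg_\mu(x,\cdot)\,\omega_i\wedge\overline{\omega_j}$, where $\frakg_\mu$ is the Arakelov--Green function, occurs in \cite{Kaw,DHS,Wil2}. Theorem~\ref{thm:pos} shows that it is injective when $X$ is not hyperelliptic.

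If a multiple of $P-Q$ is the divisor of a function $f$, the integrals $\int_X\log|f|\,\omega\wedge\overline{\omega'}$ are values of the real regulator of a higher Chow cycle of Bloch--Beilinson type. See \cite{CF} for non-vanishing on general hyperelliptic curves, and \cite{Col,SS} for the relation with fundamental groups. By Theorem~\ref{thm:pos}, this regulator is non-zero for every such triple $(X,P,Q)$ with $g\geq 2$ and $h^0(P+Q)=1$.
\end{remark}

\subsection{A variant in genus one}
Let $X=\bfC/\Lambda$, and let $dA$ be the Euclidean measure.

\begin{proposition}\label{prop:one}
Let $P,Q,R,S$ be distinct points of $X$, and let $w$ be a meromorphic function with polar divisor $R+S$. Suppose that
\[
G(R)=G(S)=0,\qquad \int_XG\,dA=\int_XGw\,dA=0 .
\]
Then $P+Q=R+S$ in the group $X$.
\end{proposition}

\begin{proof}
Put $\iota(z)=R+S-z$. By Abel's theorem, the fibres of $w$ are the pairs $\{z,\iota z\}$. Applying (\ref{recip}) to the function $w-w(z)$, we obtain
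\[
G(z)+G(\iota z)=\log\frac{|w(z)-w(P)|^2}{|w(z)-w(Q)|^2}
\]
for all but finitely many $z$. The function $h=|w-w(P)|^2-|w-w(Q)|^2$ is a linear combination of $1$, $w$ and $\bar w$. Since $G$ is real, the hypotheses give $\int Gh\,dA=0$. Both $h$ and $dA$ are invariant under $\iota$, so
\[
\int_Xh\,\log\frac{|w-w(P)|^2}{|w-w(Q)|^2}\,dA=0 .
\]
The integrand is positive wherever $h\neq0$. Hence $h=0$, and evaluation at $P$ gives $w(P)=w(Q)$. Thus $Q=\iota P$.
\end{proof}

\section{The classification}

We prove Theorem~\ref{thm:main} by means of Corollary~\ref{cor:crit}. If $n=1$ then $V=0$, and if $(g,n)=(0,2)$ then $\calH=0$ and (C) is empty. In both cases (\ref{ext}) splits. We exclude them from now on.

For $g\geq1$, the trace of the Hermitian form in (A) is $g\int_XG_\delta\,\mu$. So (A) implies that $b$ is balanced, and for $g=1$ the two are equivalent.

\subsection{Genus at least two}\label{ss:two}
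Suppose that (A) holds. By Theorem~\ref{thm:pos}, $X$ is hyperelliptic and any two points of $D$ are exchanged by its unique hyperelliptic involution. Hence $n=2$ and (a) holds.

Conversely, suppose that (a) holds, with any $g\geq1$, and that $b$ is balanced. Let $D=\{P,Q\}$, let $G=G_{P-Q}$, and let $\iota$ be the covering involution. The function $G+G\circ\iota$ is harmonic on $X$, hence constant. Its mean is zero, because $\iota$ preserves $\mu$. So $G\circ\iota=-G$. On the other hand, $\iota$ acts by $-1$ on $\calH$, and therefore fixes every $\omega\wedge\overline{\omega'}$. This proves (A). Since $n=2$, the sequence splits.

\subsection{Genus one}
Let $X=\bfC/\Lambda$. We may assume that $b$ is balanced, so that (A) holds and
\[
G_{P-Q}(z)=\frakg(z-P)-\frakg(z-Q).
\]
If $n=2$, then (a) holds and the sequence splits by Subsection~\ref{ss:two}.

Let $n=3$. Since $\frakg$ is even, (C) is the first condition in (d). For $x,y\in X$ we have
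\[
\int_X\frakg(z-x)\,\frac{\partial\frakg}{\partial z}(z-y)\,dA=\frac{A^2}\pi\,\calK(x-y).
\]
Indeed, $\frakg\in L^3$ and $\partial\frakg/\partial z\in L^{3/2}$, so both sides are continuous functions of $x-y$, and they have the same Fourier coefficients. As $\calK$ is odd, it follows that
\[
(G_{P-R}\,\eta_{Q-R},dz)=\frac{A^2}\pi\bigl(\calK(P-Q)+\calK(Q-R)+\calK(R-P)\bigr).
\]
The expression in (B) is alternating and $\dim V=2$. Hence (B) is the second condition in (d).

Let $n\geq4$, and suppose that (\ref{ext}) splits. For distinct $P,Q,R,S\in D$, conditions (A), (B) and (C) give the hypotheses of Proposition~\ref{prop:one} for $G=G_{P-Q}$ and $w=\eta_{R-S}/dz$. So $P+Q=R+S$. Three of the points thus determine the fourth, and $n=4$. Comparing $P+Q=R+S$ with $P+R=Q+S$ gives $2(Q-R)=0$. Hence, after a translation, $D=X[2]$.

It remains to examine $D=X[2]=\{0,t_1,t_2,t_3\}$. The map $z\mapsto-z$ fixes $G_\delta$ and $\eta_{\delta'}$ and changes the sign of $dz$, so (B) holds. Condition (C) says that $\frakg(t_1)=\frakg(t_2)=\frakg(t_3)$. Put $e_i=\wp(t_i)$. The function $\log|\wp(z)-e_1|-\frakg(z-t_1)+\frakg(z)$ is constant. Evaluating it at $t_2$ and $t_3$, we get
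\[
\log\left|\frac{e_2-e_1}{e_3-e_1}\right|=2\frakg(t_3)-2\frakg(t_2),
\]
and similarly after permuting the indices. So (C) holds if and only if $e_1,e_2,e_3$ form an equilateral triangle, that is, if and only if $j(X)=0$. This is case (c).

\subsection{Genus zero}
Here $n\geq3$, and only (C) matters. Suppose that it holds, and choose a coordinate $z$ with $\infty\in D$. For finite $P\in D$, the function $G_{P-\infty}=\log|z-P|^2+\text{const}$ vanishes at the other finite points of $D$. Hence all distances between finite points of $D$ are equal. There are at most three such points, and $Y$ is one of the curves in (b).

Let $Y$ be one of these two curves. Then $\mathrm{Aut}(Y)$ is $S_3$ or $A_4$, and it acts doubly transitively on $D$. So the Green function $\frakg_\mu(x,y)$ of $\mu$, normalized to have the singularity $\log|t|^2$ and mean zero, takes the same value on all pairs of distinct points of $D$. The function $\frakg_\mu(\cdot,P)-\frakg_\mu(\cdot,Q)$ therefore has mean zero and vanishes on $D\setminus\{P,Q\}$. It differs from $G_{P-Q}$ by a constant. Hence (C) holds if and only if $b$ is balanced. This completes the proof of Theorem~\ref{thm:main}. \qed

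\begin{remark}\label{rem:bal}
Let $G^0_\delta$ be the translate of $G_\delta$ with mean zero, so that $b$ is balanced if and only if $G^0_\delta(b)=0$ for all $\delta$. In the cases (a)--(d), we have seen that $G_\delta^0(c)=0$ whenever $c\in D$ and $\delta(c)=0$. For a tangent vector $b$ at $c$, we have $G^0_\delta(\lambda b)=G^0_\delta(b)+\delta(c)\log|\lambda|^2$. So $\lambda b$ is balanced for exactly one value of $|\lambda|$.
\end{remark}

\begin{remark}\label{rem:real}
Suppose that $n=4$ and that an antiholomorphic automorphism of $X$ fixes every point of $D$. Then (\ref{ext}) splits for no base point. Indeed, in case (b) the cross-ratio of the four punctures is not real. In case (c) the automorphism would descend to $E/\{\pm1\}$ and fix $e_1,e_2,e_3,\infty$, whose cross-ratio is again not real.
\end{remark}

\begin{example}\label{ex:hex}
Let $\zeta=e^{2\pi\sqrt{-1}/3}$ and $\Lambda=\bfZ[\zeta]$. Then $\frakg(\zeta z)=\frakg(z)$ and $\calK(\zeta z)=\bar\zeta\,\calK(z)$. So $D=\{x,\zeta x,\zeta^2x\}$ satisfies (d) for every $x\in\bfC/\Lambda$ with $\zeta x\neq x$. Up to isomorphism, these are the only solutions of (d) that we know.
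\end{example}

\section{Modular curves}

For a subgroup $\Gamma\subset\mathrm{PSL}_2(\bfZ)$ of finite index, we take for $Y$ the Riemann surface $\Gamma\backslash\mathfrak H$ and for $D$ the set of cusps.

\subsection{The modular curve $Y_0(N)$}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
The number of cusps is $n(N)=\sum_{d\mid N}\varphi(\gcd(d,N/d))$. This function is multiplicative, with $n(p)=2$, $n(p^2)=p+1$, $n(p^3)=2p$, and $n(p^k)\geq6$ for $k\geq4$. By Theorem~\ref{thm:main}, splitting requires $n(N)\leq4$. So $N$ must be $1$, $4$, $8$, $9$, a prime, or a product of two distinct primes.

If $N=8$ or $N$ is a product of two distinct primes, there are four cusps, one for each value of the greatest common divisor of $N$ and the denominator. Each of them is fixed by $\tau\mapsto-\bar\tau$. By Remark~\ref{rem:real}, the sequence never splits.

For $N=1$ we have $n=1$. The curve $Y_0(4)$ has genus zero and three cusps. The map $\tau\mapsto3\tau$ identifies $Y_0(9)$ with $Y(3)$. This curve has genus zero, four cusps, and an automorphism of order three which fixes one cusp and permutes the others cyclically. So $N=4$ and $N=9$ give the two curves in (b).

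Let $N=p$ be prime. The genus is zero exactly for $p=2,3,5,7,13$, and this proves (1). Suppose that $g\geq1$, and let $w_p$ be the Fricke involution. We claim that (a) holds if and only if $X_0(p)/w_p$ has genus zero. The condition is sufficient, because $w_p$ exchanges the two cusps. Conversely, (a) implies that the same holomorphic forms vanish at $0$ and at $\infty$. So $w_p$ preserves the hyperplane $\{a_1=0\}$ of $\calH=S_2(\Gamma_0(p))$, and acts on the quotient by a sign $\varepsilon$. The space $\calH$ has a basis of newforms, each of which is an eigenvector of $w_p$ with $a_1=1$. Hence $w_p=\varepsilon$ on $\calH$. The involution $w_p$ has a fixed point, it acts by $-1$ on the cotangent line there, and some form does not vanish there. So $\varepsilon=-1$, which proves the claim.

By Ogg \cite{Ogg}, $X_0(p)/w_p$ has genus zero exactly when $p\leq31$ or $p\in\{41,47,59,71\}$. This gives (3) and the first assertion of (2).

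Finally, let $N$ be in the list (2), and put $u=N^6\Delta(N\tau)/\Delta(\tau)$. Since $N$ is a prime or the square of a prime, the divisor of $u$ is $(N-1)((\infty)-(0))$. We have $u\circ w_N=1/u$, and $w_N$ preserves $\mu$. So $\log|u|$ has mean zero, and
\[
G^0_{(\infty)-(0)}=\frac{\log|u|^2}{N-1}.
\]
Thus $\log|u|$ vanishes at every balanced $b$, and for prime $N$ the converse holds. Since $u=N^6q^{N-1}+\cdots$, the value of $\log|u|$ at $\lambda\,\partial/\partial q$ is $\log(N^6|\lambda|^{N-1})$. Remark~\ref{rem:bal} now gives the last assertion of (2).
\end{proof}

\begin{corollary}
The sequence {\rm(\ref{ext})} splits for no base point in each of the following cases$:$
\begin{itemize}
\item[(1)] $Y=Y_1(N)$ with $N\geq5$, or $Y=Y(N)$ with $N\geq4;$
\item[(2)] $\Gamma$ is a congruence subgroup with at least two cusps and of index greater than $228$.
\end{itemize}
\end{corollary}

\begin{proof}
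The curves in (1) have at least six cusps, except for $Y_1(6)=Y_0(6)$ and $Y_1(5)$. The four cusps $\infty,0,1/2,2/5$ of $Y_1(5)$ are fixed by $\tau\mapsto-\bar\tau$, so Remark~\ref{rem:real} applies.

If $n\geq2$ and the sequence splits, then $X$ has gonality at most two by Theorem~\ref{thm:main}. Abramovich \cite{Abr} proved that the gonality of the curve of a congruence subgroup is at least $7/800$ times its index in $\mathrm{PSL}_2(\bfZ)$. This gives (2).
\end{proof}

\subsection{Rankin--Selberg series}
We finish by writing the whole regulator in automorphic terms, for any $\Gamma$ of finite index. For each cusp $c$, choose $\gamma_c\in\mathrm{PSL}_2(\bfR)$ such that $\gamma_c\infty=c$ and $\gamma_c^{-1}\Gamma_c\gamma_c$ is generated by $\tau\mapsto\tau+1$, where $\Gamma_c$ is the stabilizer of $c$. For $\alpha\in\calH\oplus\calE$, write $\gamma_c^*\alpha=\sum_{k\geq0}a_c(\alpha,k)q^k\,dq/q$. For $\omega\in\calH$, define
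\[
E_c(\tau,s)=\sum_{\gamma\in\Gamma_c\backslash\Gamma}\mathrm{Im}(\gamma_c^{-1}\gamma\tau)^s,\qquad
L_c(s;\alpha,\omega)=\sum_{k\geq1}\frac{a_c(\alpha,k)\overline{a_c(\omega,k)}}{k^{s+1}}
\]
for large $\mathrm{Re}(s)$, and elsewhere by meromorphic continuation. All the $E_c$ have a simple pole at $s=1$ with the same constant residue \cite[Chapter 6]{Iwa}. So $E_\delta=\lim_{s\to1}\sum_c\delta(c)E_c(\cdot,s)$ exists for $\delta\in V$.

\begin{proposition}\label{prop:RS}
We have $G_\delta=4\pi(E_\delta(b)-E_\delta)$ and
\[
(G_\delta\,\alpha,\omega)=-\pi\lim_{s\to1}\sum_c\delta(c)L_c(s;\alpha,\omega)+4\pi E_\delta(b)\,(\alpha,\omega).
\]
\end{proposition}

\begin{proof}
The function $E_\delta$ is real and harmonic, and its Fourier expansion shows that $E_\delta(\gamma_c\tau)=\delta(c)\,\mathrm{Im}\,\tau+O(1)$ as $\mathrm{Im}\,\tau\to\infty$. Since $\log|q|^2=-4\pi\,\mathrm{Im}\,\tau$, the first formula follows. Rankin's unfolding gives
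\[
(E_c(\cdot,s)\alpha,\omega)=4\pi^2\,\frac{\Gamma(s+1)}{(4\pi)^{s+1}}\,L_c(s;\alpha,\omega).
\]
This identity continues meromorphically, because $\omega$ decays exponentially at the cusps. Multiply it by $\delta(c)$, sum over $c$, and let $s\to1$.
\end{proof}

Together with Theorem~\ref{thm:reg}, this gives every component of the class of (\ref{ext}). For $\Gamma_0(p)$ and newforms $f,f'$ with Fricke eigenvalues $\varepsilon_f,\varepsilon_{f'}$, we have $L_0=\varepsilon_f\varepsilon_{f'}L_\infty$, and the two terms of Proposition~\ref{prop:RS} correspond to the two sums in \cite[Theorem 1.1]{Sak}. In the other direction, Theorem~\ref{thm:pos} yields a non-vanishing statement which does not require $\Gamma$ to be a congruence subgroup.

\begin{corollary}
Suppose that $g\geq2$, and let $c\neq c'$ be cusps which are not exchanged by a hyperelliptic involution. Then the Hermitian form $\lim_{s\to1}(L_c(s;\cdot,\cdot)-L_{c'}(s;\cdot,\cdot))$ on $S_2(\Gamma)$ is not a scalar multiple of the Petersson product. In particular, it is non-zero.
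\end{corollary}

\begin{proof}
Otherwise, by Proposition~\ref{prop:RS}, $(G_{c-c'}\,\omega,\omega)$ would take the same value on all unit vectors $\omega\in\calH$. This contradicts Theorem~\ref{thm:pos}.
\end{proof}

\end{document}
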